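# A Non-Perturbative Kinetic Theory of Condensate Exchange in Trapped Binary Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic theory of binary Bose gases contains a "condensate exchange" collision, in which a thermal atom of one species and a condensed atom of the other trade places. Its rate has been known to second order, where it can dominate the other collisions and reach the hydrodynamic regime. We sum this process to all orders in the exchange coupling for a narrow resonance, including both the motion of the atoms through the resonance and their damping by the other seven collisional processes. The resulting collision integral is the second-order one multiplied by the squared modulus of a Coulomb wave function. We prove that this factor never exceeds one, and that the rate lies between the larger and the sum of a Landau–Zener rate and a collision-limited rate. Exchange is therefore bounded by the streaming of atoms through the resonance plus a small fraction of the other collisions. A companion unitarity bound covers immiscible interfaces at any coupling. For a $^{87}$Rb–$^{41}$K mixture whose second-order hydrodynamic parameter approaches one, it gives at most about 0.25 in the Thomas–Fermi approximation.

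## I. Introduction

Mixtures of atomic condensates allow two superfluids and two thermal clouds to be studied together with tunable interactions. Their collective modes, sympathetic cooling and approach to equilibrium depend on how quickly these four subsystems exchange atoms and energy.

For one species, such questions are addressed by the Zaremba–Nikuni–Griffin (ZNG) theory, which couples a dissipative Gross–Pitaevskii equation to a quantum Boltzmann equation [1]. Edmonds, Lee and Proukakis (ELP) extended it to binary mixtures [2,3]. Seven of their eight collisional processes generalize single-species collisions. The eighth, condensate exchange, has no single-species analogue. ELP found it to be the fastest interspecies process, with a hydrodynamic parameter of order one in several realistic mixtures. The same second-order term was used in later dynamical simulations [4,5], and Ref. [5] describes its dynamical role as an open question. Related terms appear in stochastic [6] and number-conserving [7] theories.

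Exchange differs from the other collisions because it couples each thermal mode to just one other mode. There is no continuum of final states, so the golden rule applies only if something interrupts the oscillation between the two modes. Motion through the trap can do so by detuning them, and other collisions can do so by damping them. Each effect is familiar separately, as the Landau–Zener transition [8] and as the saturation of a damped resonance. Both limits appear in the theory of dielectric loss in glasses, where the crossover between them was computed numerically [9].

This work has two aims. The first is to derive an exchange collision integral that includes both effects to all orders in the coupling (Secs. II–IV). The second is to determine how hydrodynamic exchange can be (Secs. V and VI). Section VII relates the results to earlier schemes, and three appendices contain the technical steps. The reduction to a local two-mode problem uses the usual approximations of kinetic theory, listed in Sec. III A. The solution of that problem and the inequalities it obeys are exact.

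## II. Coupled Dynamical Equations

Consider species $j\in\{a,b\}$ with masses $m_j$, traps $V_j$ and contact couplings $g_{jk}$. The index $k$ denotes the species other than $j$. We write $\hat\Psi_j=\phi_j+\hat\delta_j$, with $\phi_j=\sqrt{n_{c,j}}\,e^{i\theta_j}$ and $\mathbf v_{c,j}=\hbar\nabla\theta_j/m_j$. The ELP equations are [3]

$$
i\hbar\,\partial_t\phi_j=\Big[-\frac{\hbar^2\nabla^2}{2m_j}+U_c^j-i\big(R^{jj}+R^{kj}+\mathbb R^{kj}\big)\Big]\phi_j, \tag{1}
$$

$$
\partial_t f^j+\{f^j,E_j\}=C^j+\mathbb C^{kj}_{12}. \tag{2}
$$

Here $U_c^j=V_j+g_{jj}(n_{c,j}+2\tilde n_j)+g_{kj}(n_{c,k}+\tilde n_k)$, and $\tilde n_j$ is the thermal density. The sum $C^j=C_{12}^{jj}+C_{12}^{kj}+C_{22}^{jj}+C_{22}^{kj}$ collects the collisions other than exchange. Each source term is the momentum integral of a collision term; in particular,

$$
\mathbb R^{kj}=\frac{\hbar}{2n_{c,j}}\int\frac{d\mathbf q}{(2\pi\hbar)^3}\,\mathbb C^{kj}_{12}. \tag{3}
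$$

We measure the momentum and energy of each thermal atom from those of its own condensate. Thus $\mathbf q=\mathbf p-m_j\mathbf v_{c,j}$ and

$$
E_j=\frac{q^2}{2m_j}+\mathbf q\cdot\mathbf v_{c,j}+W_j,\qquad W_j=U_c^j+g_{jj}n_{c,j}-\mu_c^j, \tag{4}
$$

where $\mu_c^j$ is the local condensate chemical potential. The Poisson bracket is $\{A,B\}=\nabla_{\mathbf r}A\cdot\nabla_{\mathbf q}B-\nabla_{\mathbf q}A\cdot\nabla_{\mathbf r}B$. In terms of the detuning and coupling

$$
\Delta=E_a-E_b,\qquad G=g_{ab}\sqrt{n_{c,a}n_{c,b}}, \tag{5}
$$

the second-order exchange term of Ref. [3] reads

$$
\mathbb C^{kj\,(2)}_{12}=\frac{2\pi G^2}{\hbar}\,\delta(\Delta)\,(f^k-f^j). \tag{6}
$$

Two further local quantities enter the resummed theory. The first is the damping rate $\gamma_j$ of a single mode, defined by separating the other collisions into gain and loss:

$$
C^j=\Sigma_j^<(1+f^j)-\Sigma_j^>f^j,\qquad \gamma_j=\Sigma_j^>-\Sigma_j^<. \tag{7}
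$$

The second is the rate at which the detuning changes along a trajectory:

$$
\dot\Delta=\partial_t\Delta+\{E_a,E_b\}. \tag{8}
$$

It is the same for both species, since $\{\Delta,E_a\}=\{\Delta,E_b\}=\{E_a,E_b\}$.

Our main result is that Eq. (6) should be replaced by

$$
\boxed{\;\mathbb C^{kj}_{12}=K\,\delta(\Delta)\,(f^k-f^j)_{\rm in},\qquad K=\frac{2\pi G^2}{\hbar}\,S(\nu,\rho),\;} \tag{9}
$$

with

$$
S=|H^+(\rho)|^2,\qquad \nu=\frac{G^2}{\hbar|\dot\Delta|},\qquad \rho=\frac{\hbar\gamma_a\gamma_b}{2|\dot\Delta|}. \tag{10}
$$

The functions $H^\pm=G_0\pm iF_0$ are the $s$-wave Coulomb functions with Sommerfeld parameter $-\nu$ [10]. The subscript "in" means that the distributions are evaluated on the side of the surface $\Delta=0$ from which the trajectories arrive. Equations (1)–(3) keep their form.

For all values of the parameters,

$$
\max\{K_{\rm LZ},K_{\rm col}\}\le K\le\min\Big\{\frac{2\pi G^2}{\hbar},\;K_{\rm LZ}+K_{\rm col}\Big\}, \tag{11}
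$$

where

$$
K_{\rm LZ}=|\dot\Delta|\big(1-e^{-2\pi\nu}\big),\qquad
K_{\rm col}=\frac{2\pi G^2/\hbar}{\sqrt{1+4G^2/(\hbar^2\gamma_a\gamma_b)}}. \tag{12}
$$

The second-order term is thus an upper bound, and two elementary expressions fix the full rate to within a factor of two.

## III. Kinetic Formalism

### A. Separation of timescales

Exchange takes place in a layer around $\Delta=0$. Let $\mathcal E$ be the range of $\Delta$ over which $G$, $\dot\Delta$, $\gamma_j$ and the background distributions vary. It is of the order of the mean-field energies, and $|\dot\Delta|\sim\omega\mathcal E$ in a trap of frequency $\omega$. The width of the layer and our small parameter are

$$
w=\max\Big\{|G|,\ \hbar\gamma_j,\ \sqrt{\hbar|\dot\Delta|}\Big\},\qquad \lambda=w/\mathcal E. \tag{13}
$$

We make three assumptions.

1. We retain the Hartree–Fock and Popov approximations of ELP, and their second-order Markov treatment of the cubic and quartic interactions. As they do, we neglect the thermal exchange field $g_{ab}\langle\hat\delta_b^\dagger\hat\delta_a\rangle$ against $G$.
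2. The layer is narrow, $\lambda\ll1$, and the rates $\gamma_a,\gamma_b$ are positive and comparable. If collisions act appreciably during a passage, the layer must also be narrow in momentum at fixed position, $w\ll|\mathbf q\cdot\nabla_{\mathbf q}\Delta|$. For nearly equal masses this restricts us to collisionless passages.
3. Coherence created in one passage does not interfere with a later passage. ELP likewise exclude long-lived coherence between the species.

No ordering is assumed among the three energies in Eq. (13). Equation (6) will turn out to need the further condition that $|G|$ be much smaller than at least one of the other two.

### B. Choice of the unperturbed Hamiltonian

The exchange interaction is quadratic in the fluctuations. With $\hat d_j=e^{-i\theta_j}\hat\delta_j$,

$$
g_{ab}\int d\mathbf r\,\big(\phi_a^*\phi_b\,\hat\delta_b^\dagger\hat\delta_a+{\rm h.c.}\big)=\int d\mathbf r\;G\,\big(\hat d_b^\dagger\hat d_a+{\rm h.c.}\big).
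$$

ELP place this term in the perturbation, and we move it into the unperturbed Hamiltonian. The phase transformation shifts each momentum by $m_j\mathbf v_{c,j}$ and adds $\hbar\partial_t\theta_j=-\mu_c^j-m_jv_{c,j}^2/2$ to each energy. The single-particle Hamiltonian therefore has the Wigner symbol

$$
h=\begin{pmatrix}E_a&G\\ G&E_b\end{pmatrix}. \tag{14}
$$

Let $\mathcal F_{jl}$ be the Wigner transform of $\langle\hat d_l^\dagger\hat d_j\rangle$, and write $c=\mathcal F_{ab}$.

The cubic and quartic interactions couple a given mode linearly to products of its collision partners. Their correlation time, of order $\hbar/\mathcal E$, is short compared with $\hbar/w$. The Markov approximation therefore still holds and gives the standard matrix collision term [11]

$$
\mathcal C=\tfrac12\big[\Sigma^<,1+\mathcal F\big]_+-\tfrac12\big[\Sigma^>,\mathcal F\big]_+ , \tag{15}
$$

where $[\,\cdot\,,\cdot\,]_+$ is the anticommutator.

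The diagonal elements of $\Sigma^{\lessgtr}$ are those of Eq. (7). The two atom numbers are separately conserved, so an off-diagonal element must contain either the factor $g_{ab}\phi_a\phi_b^*$ or an integral of $c$ over a collision partner. The first is smaller than the diagonal elements by $G/\mathcal E$. The second is smaller by $\lambda$, because the partners rarely lie in the layer. For the same reason, the layer does not alter the diagonal elements at leading order. We may thus take $\Sigma^{\lessgtr}$ to be diagonal and constant across the layer. Smooth second-order energy shifts only displace the layer.

### C. Equations within the resonant layer

The gradient expansion of the equation of motion is

$$
\partial_t\mathcal F+\tfrac12\big(\{\mathcal F,h\}-\{h,\mathcal F\}\big)=-\frac{i}{\hbar}[h,\mathcal F]+\mathcal C. \tag{16}
$$

Within the layer, $\mathcal F$ varies rapidly only through $\Delta$. By Eq. (8), the left-hand side reduces to $\dot\Delta\,\partial_\Delta\mathcal F$ for every matrix element.

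Three kinds of terms are dropped in this step. Derivatives along the layer are of order $\omega$, and gradients of $G$ contribute at order $\omega G/w$. The next term of the gradient expansion is of order $\hbar\omega^2\mathcal E/w^2\lesssim\omega$. All three act for at most the passage time $w/|\dot\Delta|\sim\lambda/\omega$, so their effect is of relative order $\lambda$. This estimate excludes the small fraction of trajectories that graze the surface.

Write $\mathcal F_{jj}=f^j+u_j$, where $f^j$ is the incoming distribution continued smoothly across the layer, and set $\bar\gamma=(\gamma_a+\gamma_b)/2$. In units with $\hbar=1$, Eq. (16) becomes

$$
\begin{aligned}
\dot\Delta\,\partial_\Delta c&=-(\bar\gamma+i\Delta)\,c-iGD,\\
\dot\Delta\,\partial_\Delta u_a&=J-\gamma_au_a,\\
\dot\Delta\,\partial_\Delta u_b&=-J-\gamma_bu_b,
\end{aligned} \tag{17}
$$

where

$$
J=iG(c-c^*),\qquad D=D_0+u_b-u_a,\qquad D_0=f^b-f^a .
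$$

The quantity $J$ is the rate at which thermal $b$ atoms are replaced by thermal $a$ atoms. We need its integral across the layer.

## IV. Derivation of the Collisional Integral

### A. Exact solution

Appendix A shows that Eq. (17) has a unique bounded solution, with $c=O(|\Delta|^{-1})$ and $J=O(\Delta^{-2})$. The substitution $c(\Delta)\to-c^*(-\Delta)$, $u_j(\Delta)\to u_j(-\Delta)$ reverses the sign of $\dot\Delta$ and preserves $\int J\,d\Delta$. We may therefore take $\alpha=\dot\Delta>0$.

Introduce the Fourier transform $\tilde J(s)=\int d\Delta\,e^{-is\Delta}J$, together with

$$
z=\bar\gamma+i\alpha s,\qquad \xi=(\gamma_a+i\alpha s)(\gamma_b+i\alpha s).
$$

The two population equations become algebraic and give

$$
\tilde D=2\pi D_0\,\delta(s)-\frac{2z}{\xi}\,\tilde J. \tag{18}
$$

The coherence equation and its conjugate become

$$
\partial_s\tilde c=z\tilde c+iG\tilde D,\qquad \partial_s\widetilde{c^*}=-z\,\widetilde{c^*}+iG\tilde D .
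$$

Set $X=\tilde c+\widetilde{c^*}$ and $Y=\tilde c-\widetilde{c^*}$, so that $\tilde J=iGY$. Then

$$
\partial_sY=zX,\qquad
\partial_sX=z\Big(1+\frac{4G^2}{\xi}\Big)Y+4\pi iGD_0\,\delta(s). \tag{19}
$$

Now use $\varrho=\xi/2\alpha$ as the independent variable. Since $d\varrho/ds=iz$, the first equation gives $X=i\,dY/d\varrho$. For $s\ne0$ the second becomes

$$
\frac{d^2Y}{d\varrho^2}+\Big(1+\frac{2\nu}{\varrho}\Big)Y=0. \tag{20}
$$

This is the $s$-wave Coulomb equation. The two damping rates have disappeared from it. They enter only through the path $\varrho(s)$, which has ${\rm Im}\,\varrho=\bar\gamma s$ and crosses the real axis at $\varrho(0)=\rho$.

At large $|\varrho|$ the solutions behave as $e^{\pm i\varrho}\varrho^{\pm i\nu}$, with modulus proportional to $e^{\mp\bar\gamma s}$ along the path. Because $J$ is integrable, $Y$ is bounded and continuous. Hence

$$
Y(s)=Y(0)\,\frac{H^\pm(\varrho)}{H^\pm(\rho)}\qquad\text{for }\pm s>0 .
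$$

The delta function in Eq. (19) fixes the jump of $X$ at $s=0$:

$$
Y(0)\left[\frac{H^{+\prime}}{H^+}-\frac{H^{-\prime}}{H^-}\right]_{\rho}=4\pi GD_0 .
$$

The Wronskian is $H^{+\prime}H^--H^{-\prime}H^+=2i$, and $H^-=(H^+)^*$ on the positive real axis. It follows that $Y(0)=-2\pi iGD_0|H^+(\rho)|^2$, and therefore

$$
\int d\Delta\;J=\tilde J(0)=2\pi G^2\,|H^+(\rho)|^2\,D_0. \tag{21}
$$

For $\dot\Delta=0$, Eq. (17) is algebraic and yields

$$
J=\frac{2G^2\bar\gamma\,D_0}{\Delta^2+\bar\gamma^2\,(1+4G^2/\gamma_a\gamma_b)}, \tag{22}
$$

whose integral is $K_{\rm col}D_0$.

### B. Boltzmann and condensate source terms

The populations $u_j$ obey linear equations with constant coefficients, driven by $\pm J$. They are therefore convolutions of the normalized profile of $J$ with the response to the point source $\pm KD_0\,\delta(\Delta)$. The mean fields and the other collision integrals vary slowly on the scale $w$ and cannot distinguish the two sources. Restoring $\hbar$ in Eq. (21) then gives Eq. (9).

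The equation for $\phi_a$ contains the term

$$
g_{ab}\langle\hat\delta_b^\dagger\hat\delta_a\rangle\,\phi_b=\frac{G}{n_{c,a}}\,\phi_a\int\frac{d\mathbf q}{(2\pi\hbar)^3}\,c .
$$

Since $J=-2G\,{\rm Im}\,c/\hbar$, its imaginary part reproduces Eq. (3) with the resummed integral. The real part is an energy shift, which we omit as ELP do. The equation for $\phi_b$ follows in the same way.

### C. Limiting forms

The inequalities (11) are proved in Appendix B, and they determine all the limits.

* If $\nu\ll\max(1,\rho)$, one of the lower bounds approaches $2\pi G^2/\hbar$, and Eq. (6) is recovered.
* If $\rho\to0$ at fixed $\nu$, then $K_{\rm col}/K_{\rm LZ}\to0$ and $K\to K_{\rm LZ}$. This limit needs only one of the damping rates to vanish, in agreement with the known insensitivity of the Landau–Zener probability to the decay of one level [12].
* If $\dot\Delta\to0$, then $K_{\rm LZ}\to0$ and $K\to K_{\rm col}$, in agreement with Eq. (22).

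In every regime,

$$
K\le|\dot\Delta|+\pi|G|\sqrt{\gamma_a\gamma_b}. \tag{23}
$$

Neither term grows as $G^2$. The first counts the modes carried through the resonance, and the second counts the modes that collisions refresh within it.

### D. Conservation laws and entropy

An exchange event replaces a thermal $k$ atom by a thermal $j$ atom of the same $\mathbf q$, while a condensed $j$ atom is replaced by a condensed $k$ atom. By Eq. (3), both atom numbers are conserved. The condensate momenta and energies cancel in the balance, so the total momentum is unchanged and the energy changes by $E_j-E_k=0$. Since $K>0$ for $G\neq0$, the exchange term vanishes precisely when $f^a=f^b$ at resonance. The equilibrium states of the ELP theory are therefore preserved.

When collisions are negligible during a passage, Eq. (9) is the jump condition

$$
f^j_{\rm out}=(1-P)f^j_{\rm in}+Pf^k_{\rm in},\qquad P=1-e^{-2\pi\nu}. \tag{24}
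$$

This map is doubly stochastic and the Bose entropy is concave, so the entropy cannot decrease. For a small imbalance, the gain per pair of modes is $k_BP(1-P)(f^a-f^b)^2/[f(1+f)]$. It vanishes for $\nu\gg1$, where exchange becomes a reversible swap.

When collisions remove the disturbance locally, they pass $KD_0$ atoms per unit time from one background distribution to the other. The entropy production per unit phase-space volume is then

$$
k_BK\,\delta(\Delta)\,(f^b-f^a)\ln\frac{f^b(1+f^a)}{f^a(1+f^b)}\ge0. \tag{25}
$$

If $K>|\dot\Delta|$, the solution of Eq. (2) just behind the surface must be read in the averaged sense of Sec. IV B. The resolved occupations always remain between $f^a$ and $f^b$ (Appendix A).

### E. Immiscible interfaces

In an immiscible mixture, $G$ varies over a healing length and the gradient expansion can fail. Exchange can nevertheless be treated to all orders. We take the interface to be static, locally planar and thin compared with the mean free path. On its two sides, $G\to0$ and $W_j\to W_j^\pm$.

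At fixed energy $E$ and parallel momentum $\mathbf q_\parallel$, Eq. (14) defines a one-dimensional scattering problem. The channel $(j,\pm)$ is open if $q_\parallel^2<2m_j(E-W_j^\pm)$. Current conservation makes the matrix $A$ of flux-normalized amplitudes unitary, whatever the size and shape of $G$. Under assumption 3, the exchange term becomes the boundary condition

$$
f_m^{\rm out}=\sum_n|A_{mn}|^2f_n^{\rm in}. \tag{26}
$$

This map is again doubly stochastic, so it cannot decrease the entropy.

Let $\mathcal T=\sum_{m\in a,\,n\in b}|A_{mn}|^2$. If the incoming distributions depend only on species and energy, the net conversion per unit area and time is

$$
\int \frac{dE\,d\mathbf q_\parallel}{(2\pi\hbar)^3}\;\mathcal T\,(f^b-f^a).
$$

By unitarity, $\mathcal T$ cannot exceed the number of open channels of either species. This is the channel counting familiar from Landauer transport [13].

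Near equilibrium, a chemical-potential imbalance $\delta\mu$ gives $f^b-f^a=\beta\,\delta\mu\,f(1+f)$, with $f=(e^{\beta E}-1)^{-1}$ and $\beta=1/k_BT$. Write the conversion per unit area as $\beta\,\delta\mu\,\Gamma_{\rm int}$. The open values of $\mathbf q_\parallel$ fill a disc of area $2\pi m_j(E-W_j^\pm)$, so integration over $E$ gives, for either $j$,

$$
\Gamma_{\rm int}\le\frac{m_j(k_BT)^2}{4\pi^2\hbar^3}\sum_\pm\Big[-\ln\big(1-e^{-\beta W_j^\pm}\big)\Big]. \tag{27}
$$

## V. Collisional Rates

### A. Equilibrium exchange rate

Following ELP, we characterize exchange by the equilibrium rate

$$
\Gamma_{\mathbb C}=\int\frac{d\mathbf q}{(2\pi\hbar)^3}\,K\,\delta(\Delta)\,f(1+f).
$$

An imbalance $\delta\mu$ drives the net conversion rate $\beta\,\delta\mu\,\Gamma_{\mathbb C}$, so $\Gamma_{\rm int}$ is the counterpart of this quantity for an interface.

Let $\mathcal M^{-1}=m_a^{-1}-m_b^{-1}$. With the condensates at rest, the resonant momentum, resonant energy and sweep rate are

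$$
q_r^2=2\mathcal M(W_b-W_a),\qquad E_r=\frac{m_aW_a-m_bW_b}{m_a-m_b},\qquad \dot\Delta=-\frac{\mathbf q\cdot\nabla E_r}{\mathcal M}. \tag{28}
$$

Let $\nu_0$ and $\rho_0$ be the values of $\nu$ and $\rho$ for $\mathbf q$ parallel to $\nabla E_r$. Averaging over the direction of $\mathbf q$ gives

$$
\Gamma_{\mathbb C}=\Gamma_{\mathbb C}^{(2)}\int_0^1du\;S\Big(\frac{\nu_0}{u},\frac{\rho_0}{u}\Big),\qquad
\Gamma_{\mathbb C}^{(2)}=\frac{G^2|\mathcal M|q_r}{\pi\hbar^4}\,f(1+f), \tag{29}
$$

where $f$ is evaluated at $E_r$. The prefactor $\Gamma^{(2)}_{\mathbb C}$ is the equilibrium rate of Ref. [3].

In the collisionless limit, Eq. (29) becomes

$$
\Gamma_{\mathbb C}=\Gamma_{\rm str}\int_0^1du\;2u\,\big(1-e^{-2\pi\nu_0/u}\big),\qquad
\Gamma_{\rm str}=\frac{\Gamma^{(2)}_{\mathbb C}}{4\pi\nu_0}=\frac{q_r^2\,|\nabla E_r|}{4\pi^2\hbar^3}\,f(1+f). \tag{30}
$$

The streaming rate $\Gamma_{\rm str}$ is obtained by setting $K=|\dot\Delta|$. It depends on $g_{ab}$ only through the density profiles.

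### B. Hydrodynamic analysis

In equilibrium, Eq. (7) gives $\gamma_jf(1+f)=C^{j,\rm out}$, the loss term of the other collisions. Equation (23) therefore implies

$$
\Gamma_{\mathbb C}\le\Gamma_{\rm str}+\int\frac{d\mathbf q}{(2\pi\hbar)^3}\;\pi|G|\,\delta(\Delta)\,\sqrt{C^{a,\rm out}\,C^{b,\rm out}}. \tag{31}
$$

The last term counts the other collisions that occur within a shell of width $\pi|G|$. They are a fraction of order $\lambda$ of the total.

The hydrodynamic parameter of a process is $\eta=\int d\mathbf r\,\Gamma/(\omega\tilde N)$, where $\tilde N$ is the number of thermal atoms. Integrating Eq. (31) over the trap gives

$$
\eta_{\mathbb C}\le\eta_{\rm str}+O(\lambda)\,\eta_{\rm other}, \tag{32}
$$

where $\eta_{\rm other}$ is the total parameter of the other seven processes.

To bound $\eta_{\rm str}$, consider an isotropic harmonic trap in the Thomas–Fermi approximation, neglecting thermal mean fields. In the overlap region $W_j=g_{jj}n_{c,j}$, and $E_r$ is linear in $r^2$. Let the resonant region lie within a radius $R$, with $E_r$ between $E_{\min}$ and $E_{\max}$. For either species, $q_r^2=2m_j(E_r-W_j)\le2m_jE_r$. Using also $f(1+f)\le(k_BT/E_r)^2$, we find

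$$
\int d\mathbf r\,\Gamma_{\rm str}=\frac{1}{\pi\hbar^3}\int_{E_{\min}}^{E_{\max}}dE_r\;r^2q_r^2\,f(1+f)\le\frac{2m_jR^2(k_BT)^2}{\pi\hbar^3}\ln\frac{E_{\max}}{E_{\min}} .
$$

For the explicit bounds we normalize by the ideal-gas number $\tilde N_0=\zeta(3)(k_BT/\hbar\omega)^3$. Any other normalization multiplies them by $\tilde N_0/\tilde N$. Then

$$
\eta_{\rm str}\le\frac{4}{\pi\zeta(3)}\,\frac{V_j(R)}{k_BT}\,\ln\frac{E_{\max}}{E_{\min}}. \tag{33}
$$

This is small when $k_BT$ is large compared with the chemical potentials, which is the natural domain of ZNG theory.

Equations (32) and (33) show that exchange cannot by itself make such a gas hydrodynamic. It may still be the fastest process when all the processes are slow. Once the others are hydrodynamic, exchange is slower than their sum.

For a spherical interface of radius $R$, pressure balance gives $g_{aa}n_{c,a}^2=g_{bb}n_{c,b}^2$, with each density taken on its own side. The two values of $W_j^\pm$ are then $g_{jj}n_{c,j}$ and $(\Lambda-1)g_{jj}n_{c,j}$, where $\Lambda=g_{ab}/\sqrt{g_{aa}g_{bb}}>1$. Inserting these in Eq. (27) and using $-x\ln(1-e^{-x})\le(\ln2)^2$ gives

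$$
\eta_{\rm int}\le\frac{2(\ln2)^2}{\pi\zeta(3)}\;\frac{\Lambda}{\Lambda-1}\;\frac{V_j(R)}{g_{jj}\,n_{c,j}(R)}. \tag{34}
$$

The numerical prefactor is approximately $0.254$. The bound contains no explicit temperature. It is also unchanged when the trap frequency is varied or both condensate numbers are multiplied by a common factor.

### C. Trap frequency and geometry

For Thomas–Fermi profiles of fixed shape, energies scale as the chemical potential $\mu$, lengths as $\sqrt\mu/\omega$, and $\nu_0$ as $\mu/\hbar\omega$. In the collisionless limit, the golden rule therefore becomes less accurate as the condensates grow.

For $k_BT\gg E_r$, we have $\eta_{\rm str}\propto\mu/k_BT$ and $\eta^{(2)}_{\mathbb C}\propto\mu^2/(\hbar\omega\,k_BT)$. ELP scale $\omega$ and $T$ by a common factor $\kappa$ at fixed atom number, so that $\mu\propto\kappa^{6/5}$. For an extended overlap this gives

$$
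\eta_{\mathbb C}\propto\kappa^{2/5}\quad(\nu_0\ll1),\qquad \eta_{\mathbb C}\propto\kappa^{1/5}\quad(\nu_0\gg1).
$$

These laws cover the case in which ELP noted that their own exponent, zero, does not apply.

If both traps have frequencies $\omega_i$ with geometric mean $\bar\omega$, rescaling the coordinates maps the profiles onto isotropic ones. The second-order rate then depends only on $\bar\omega$. The factor $|\nabla E_r|$ in Eq. (30) multiplies the streaming rate by $\omega_{\rm eff}/\bar\omega$, where

$$
\omega_{\rm eff}=\Big\langle\Big(\sum_i\omega_i^2e_i^2\Big)^{1/2}\Big\rangle_{\mathbf e}
$$

is an average over unit vectors $\mathbf e$. It tends to $\pi\omega_\perp/4$ in a cigar and to $\omega_z/2$ in a pancake. Exchange can thus be fast compared with a weak trap frequency, but the bound (33) continues to hold relative to the tightest one.

### D. Application to $^{87}$Rb–$^{41}$K

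Appendix C evaluates these formulas for the two Rb–K mixtures of Refs. [2,3], using Thomas–Fermi profiles.

In the miscible mixture, $\Lambda\approx0.28$ is the weakest coupling that ELP consider. Even so, $2\pi\nu_0\gtrsim1.2$ throughout the resonant region. The collisionless rate (30) is therefore at most about $0.4$ of the second-order rate at every point. Since $\lambda$ is only moderately small for this cloud, that factor is an estimate.

In the immiscible mixture, Eq. (34) gives $\eta_{\rm int}\lesssim0.25$. The second-order parameter for this mixture was reported to approach one [2]. A value of that size exceeds what unitarity allows for these profiles.

## VI. Two-Fluid Hydrodynamics

Exchange enters the moment equations of Ref. [3] through sources of number, energy and momentum. Consider a uniform mixture with the condensates at rest and

$$
f^j=\Big\{\exp\big[(E_j-\mathbf q\cdot\mathbf v_{n,j}-\delta\mu_j)/k_BT_j\big]-1\Big\}^{-1}.
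$$

Define $\mathcal A=\delta\mu_b-\delta\mu_a+E_r(T_b-T_a)/T$. To linear order, the moments of Eq. (9) for the thermal cloud of species $a$ are

$$
\int\frac{d\mathbf q}{(2\pi\hbar)^3}\begin{pmatrix}1\\ E_a\\ \mathbf q\end{pmatrix}\mathbb C^{ba}_{12}
=\beta\,\Gamma_{\mathbb C}\begin{pmatrix}\mathcal A\\ E_r\mathcal A\\ \tfrac13q_r^2(\mathbf v_{n,b}-\mathbf v_{n,a})\end{pmatrix}, \tag{35}
$$

with opposite signs for species $b$. Here $\dot\Delta=0$, so

$$
\Gamma_{\mathbb C}=\frac{\Gamma^{(2)}_{\mathbb C}}{\sqrt{1+4G^2/(\hbar^2\gamma_a\gamma_b)}}\;\simeq\;\frac{|G||\mathcal M|q_r}{2\pi\hbar^3}\sqrt{\gamma_a\gamma_b}\;f(1+f), \tag{36}
$$

where the last form holds for $|G|\gg\hbar\sqrt{\gamma_a\gamma_b}$.

That is the generic situation in a dilute gas, because $\hbar\gamma_j$ is of higher order in the interactions than $G$. The exchange contributions to chemical relaxation, heat transfer and mutual drag are then all reduced by the factor $\hbar\sqrt{\gamma_a\gamma_b}/2|G|$. At fixed damping they are linear in $|g_{ab}|$, so no finite order of perturbation theory in the exchange coupling reproduces them.

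## VII. Comparison of Schemes

The ELP equations [2–5] are the limit $S=1$ of the present ones. One might hope that solving them with a smoothed delta function would capture the saturation through depletion of the resonant modes. For a collisionless passage, that procedure gives

$$
(f^b-f^a)_{\rm out}=e^{-4\pi\nu}(f^b-f^a)_{\rm in},
$$

which is Kayanuma's result for strong pure dephasing [14]. Equation (24) gives the factor $2e^{-2\pi\nu}-1$ instead. The two agree at small $\nu$. At large $\nu$, the smoothed equation equalizes the populations irreversibly, whereas the coherent dynamics interchanges them.

Matrix kinetic equations for spinor gases [15] retain the coherence between components of equal mass everywhere. Here it is needed only within a layer, where it can be eliminated exactly for unequal masses and unequal damping rates.

Landau–Zener jump conditions such as Eq. (24) underlie surface-hopping methods, and they have been justified rigorously for undamped avoided crossings [16]. The independence of the transition probability from the decay of one level is due to Akulin and Schleich [12]. The closest treatment of simultaneous sweeping and relaxation known to us is that of Burin, Khalil and Osborn [9]. They obtained the analogues of $K_{\rm LZ}$ and $K_{\rm col}$ for tunnelling defects, with a different relaxation model, and connected them numerically. A related saturation problem for interacting defects has been treated with confluent hypergeometric functions [17]. We are not aware of an earlier derivation of the crossover (21), or of a resummation of condensate exchange.

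The present theory has three limitations. It retains the Hartree–Fock spectrum, although Bogoliubov corrections can matter at the resonant energy. It neglects interference between repeated passages, which may survive in very symmetric, nearly collisionless traps. Finally, Eq. (9) is not controlled when $|G|$ is comparable to the mean-field energies over an extended region, as in the miscible $^{87}$Rb–$^{85}$Rb mixture of Ref. [3]. That case calls for a kinetic theory of fully hybridized branches.

## VIII. Conclusions

We have summed condensate exchange to all orders in its coupling within the kinetic theory of binary condensates. For a narrow resonance, the resulting collision integral contains the golden-rule, Landau–Zener and collision-limited rates as limits of one closed formula. It conserves atom numbers, momentum and energy. Its inputs are the mean fields and the gain and loss rates already present in the ELP theory.

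The second-order rate is an upper bound on the resummed one, and it is a large overestimate when $\nu\gg\max(1,\rho)$. The resummed rate is limited by streaming through the resonance and by a small share of the other collisions, while at an immiscible interface it is limited by unitarity. Reaching the hydrodynamic regime at temperatures well above the chemical potentials therefore requires the ordinary collisions to be fast.

## Appendix A: The bounded solution

Set $\hbar=1$ and $\Delta=\dot\Delta\,t$, with $\dot\Delta\ne0$. Let $\gamma={\rm diag}(\gamma_a,\gamma_b)$, and let $\mathcal U(t,t')$ be the propagator of $h-i\gamma/2$. It satisfies $\|\mathcal U\|\le e^{-\gamma_{\min}(t-t')/2}$ for $t\ge t'$. Every nonzero homogeneous solution of Eq. (17) is therefore unbounded as $t\to-\infty$, and the unique bounded solution is

$$
\mathcal F(t)=\int_{-\infty}^tdt'\;\mathcal U(t,t')\,{\rm diag}(\gamma_af^a,\gamma_bf^b)\,\mathcal U^\dagger(t,t'). \tag{A1}
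$$

Since $\partial_{t'}(\mathcal U\mathcal U^\dagger)=\mathcal U\gamma\,\mathcal U^\dagger$, we have $\int_{-\infty}^t dt'\,\mathcal U\gamma\,\mathcal U^\dagger=1$. The eigenvalues of $\mathcal F$ thus lie between $f^a$ and $f^b$.

To obtain the decay rates, let $Z(t)=\bar\gamma+i\Delta(t)$. Solving the coherence equation and integrating by parts gives

$$
c(t)=-\frac{iGD(t)}{Z(t)}+iG\int_{-\infty}^tdt'\;e^{-\int_{t'}^tZ}\;\partial_{t'}\Big(\frac{D}{Z}\Big). \tag{A2}
$$

The kernel has modulus $e^{-\bar\gamma(t-t')}$, and convolution with an exponential preserves power-law decay. Both $D$ and $\partial_tD$ are bounded, so $c=O(|t|^{-1})$. The population equations then show that $u_j$ and $\partial_tD$ are $O(|t|^{-1})$.

The integral in Eq. (A2) is consequently $O(t^{-2})$. The imaginary part of the first term is $-GD\bar\gamma/|Z|^2$, which is also $O(t^{-2})$. Hence $J=O(\Delta^{-2})$, as required in Sec. IV A.

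## Appendix B: Bounds on the exchange rate

### 1. Integral representation

For $x=\tan\theta\ge0$ and $0\le\varphi\le\pi$, define $\chi=\theta-\arcsin(\sin\theta\cos\varphi)$. We show that

$$
S(\nu,\rho)=2\rho\int_0^\infty dx\;e^{-2\rho x}\,Q(x),\qquad Q(x)=\frac1\pi\int_0^\pi d\varphi\;e^{-2\nu\chi}. \tag{B1}
$$

Laplace representations of $|H^+|^2$ go back to Erdélyi and Thomas; see Ref. [18]. We verify this form directly.

Start from $\cosh(2\nu\arcsin v)={}_2F_1(i\nu,-i\nu;\tfrac12;v^2)$. Integrating term by term, with $\pi^{-1}\int_0^\pi\cos^{2n}\varphi\,d\varphi=(\tfrac12)_n/n!$, gives

$$
Q=e^{-2\nu\theta}\,y(\theta),\qquad y={}_2F_1(i\nu,-i\nu;1;\sin^2\theta).
$$

The hypergeometric equation reads $y''+y'/(\sin\theta\cos\theta)=4\nu^2y$. In terms of $x$ it becomes

$$
\big[x(1+x^2)Q'\big]'+4\nu xQ'+2\nu Q=0. \tag{B2}
$$

Differentiating $\chi$ shows that $0\le\partial_\theta\chi\le2$. Hence $0<Q\le1$ and $|Q'|\le4\nu/(1+x^2)$, so Eq. (B2) may be Laplace transformed.

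Call the right-hand side of Eq. (B1) $\hat S$. Since $Q(0)=1$, it equals $1+\int_0^\infty dx\,e^{-2\rho x}Q'$. The transform of Eq. (B2) is then

$$
\hat S'''+4\Big(1+\frac{2\nu}{\rho}\Big)\hat S'-\frac{4\nu}{\rho^2}\,\hat S=0. \tag{B3}
$$

This is the equation obeyed by products of solutions of Eq. (20), so $\hat S$ is a combination of $H^+H^-$, $(H^+)^2$ and $(H^-)^2$. The last two oscillate as $\rho\to\infty$, whereas $\hat S$ and $H^+H^-$ both tend to one. Therefore $\hat S=H^+H^-=S$.

### 2. Inequalities

Since $\chi\ge0$, Eq. (B1) gives $S\le1$.

Replacing $\chi$ in Eq. (B1) by $\varphi$, or by $x(1-\cos\varphi)$, gives respectively

$$
S_{\rm LZ}=\frac{1-e^{-2\pi\nu}}{2\pi\nu},\qquad
S_{\rm col}=\frac1\pi\int_0^\pi\frac{\rho\,d\varphi}{\rho+\nu(1-\cos\varphi)}=\Big(1+\frac{2\nu}{\rho}\Big)^{-1/2}. \tag{B4}
$$

Multiplied by $2\pi G^2/\hbar$, these are $K_{\rm LZ}$ and $K_{\rm col}$.

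*Lower bounds.* The function $\chi$ increases with $\theta$ and equals $\varphi$ at $\theta=\pi/2$, so $\chi\le\varphi$. Also,

$$
\chi=\int_{\cos\varphi}^1\frac{\sin\theta\;dv}{\sqrt{1-v^2\sin^2\theta}}\le x(1-\cos\varphi).
$$

Hence $S\ge\max\{S_{\rm LZ},S_{\rm col}\}$.

*Upper bound.* Expanding $\sin(\theta-\chi)=\sin\theta\cos\varphi$ gives $\sin\chi=x(\cos\chi-\cos\varphi)$. For $0\le\chi\le\varphi\le\pi$ we have $\sin\frac{\varphi+\chi}{2}\ge\sin\frac{\varphi-\chi}{2}\ge0$. Therefore

$$
\chi\ge\sin\chi=2x\sin\frac{\varphi+\chi}{2}\sin\frac{\varphi-\chi}{2}\ge x\big[1-\cos(\varphi-\chi)\big]. \tag{B5}
$$

Fix $x>0$. For a function $g(\varphi)$, let $L_g(\sigma)$ be the length of the set $\{\varphi\in[0,\pi]:g\le\sigma\}$. Put $g_1=\varphi$ and $g_2=x(1-\cos\varphi)$.

If $\chi\le\sigma$, then $\chi\le L_{g_1}(\sigma)$, and Eq. (B5) gives $\varphi-\chi\le L_{g_2}(\sigma)$. Adding these inequalities shows that

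$$
L_\chi(\sigma)\le L_{g_1}(\sigma)+L_{g_2}(\sigma).
$$

For any $g\ge0$,

$$
\int_0^\pi d\varphi\,e^{-2\nu g}=2\nu\int_0^\infty d\sigma\,e^{-2\nu\sigma}L_g(\sigma).
$$

Applying this identity to $\chi$, $g_1$ and $g_2$, and integrating over $x$ as in Eq. (B1), yields $S\le S_{\rm LZ}+S_{\rm col}$. This completes the proof of Eq. (11).

## Appendix C: Thomas–Fermi profiles

Let $a$ denote $^{87}$Rb and $b$ denote $^{41}$K. We use the parameters of Refs. [2,3]: $\omega=2\pi\times20$ Hz, intraspecies scattering lengths $99a_0$ and $60a_0$, and an interspecies scattering length of $20a_0$ or $163a_0$.

We take $8\times10^4$ condensed atoms of each species, corresponding to the condensate fraction of about 80% reported at 21 nK [2]. The associated thermal number exceeds $\tilde N_0$, so normalizing by $\tilde N_0$ is conservative. In units with $\hbar=\omega=m_a=1$, we have $m_b=0.471$, $g_{aa}=0.0273$ and $g_{bb}=0.0351$.

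*Miscible mixture.* Here $g_{ab}=0.00861$. In the overlap region, $W_j+(g_{ab}/g_{kk})W_k=\mu_j-V_j$. Normalizing both condensates gives

$$
W_a\simeq11.3-0.479\,r^2,\qquad W_b\simeq5.36-0.084\,r^2 .
$$

Equation (28) then gives $E_r\simeq16.7-0.83\,r^2$ and $q_r^2\simeq10.65-0.70\,r^2$. With $G^2=\Lambda^2W_aW_b$,

$$
2\pi\nu_0\simeq0.26\,\frac{W_aW_b}{r\,q_r}.
$$

This has a minimum of about $1.2$ near $r=3.4$. By Eq. (30), $\Gamma_{\mathbb C}/\Gamma_{\mathbb C}^{(2)}\le1/(4\pi\nu_0)\lesssim0.4$.

*Immiscible mixture.* Here $\Lambda=2.27$. We take a Rb core of radius $R$, with $g_{aa}n_{c,a}=\mu_a-V_a$, inside a K shell with $g_{bb}n_{c,b}=\mu_b-V_b$. Normalization and pressure balance give

$$
R\simeq3.9,\qquad g_{aa}n_{c,a}(R)\simeq5.8,\qquad g_{bb}n_{c,b}(R)\simeq6.5,\qquad V_b(R)\simeq3.6 .
$$

Equation (34) with $j=b$ then gives $\eta_{\rm int}\lesssim0.25$.
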